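\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\Span}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\FM}{FM}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Coker}{Coker}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
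\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the classification of Fourier--Mukai partners of elliptic ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Uehara and Watanabe determined the Fourier--Mukai partners of an elliptic ruled surface over an algebraically closed field of any characteristic. We give a short proof of their theorem, which makes no use of elliptic fibrations and is the same in all characteristics. The possible partners are read off from the action of the Serre functor on the Grothendieck group, and each of them is realized by an explicit kernel.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of arbitrary characteristic. Two smooth projective varieties $X$ and $Y$ over $k$ are \emph{Fourier--Mukai partners} when their bounded derived categories of coherent sheaves $D^b(X)$ and $D^b(Y)$ are equivalent. The partners of $X$, taken up to isomorphism, form a set $\FM(X)$. By the work of Bridgeland--Maciocia \cite{BM01} and Kawamata \cite{Ka02}, a complex surface is its own only partner unless it is abelian, K3 or elliptic.

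This article concerns \emph{elliptic ruled surfaces}, that is, $\PP^1$-bundles over elliptic curves. Their partners were found by Uehara \cite{Ue17} for $k=\mathbb{C}$, and by Uehara and Watanabe \cite{UW23} in general. Our aim is a simpler proof of this result.

\begin{theorem}[Theorem 1.1 in \cite{UW23}]\label{thm:main}
Let $S$ be a $\PP^1$-bundle over an elliptic curve $E$ over $k$, and assume that $|\FM(S)|\ne 1$. Then $S\cong\PP(\cO_E\oplus\cL)$, where $\cL\in\Pic^0E$ has finite order $m\ge 5$, and
\[
\FM(S)=\{\PP(\cO_E\oplus\cL^i)\mid 1\le i<m,\ (i,m)=1\}/\cong .
\]
This set has $\varphi(m)/|H^{\cL}_{\hat E}|$ elements, where $\varphi$ is Euler's function and
\[
H^{\cL}_{\hat E}:=\{i\in(\Z/m\Z)^*\mid \phi^*\cL\cong\cL^i\text{ for some }\phi\in\Aut_0(E)\}.
\]
The group $H^{\cL}_{\hat E}$ has order $2$, $4$ or $6$.
\end{theorem}

The proofs in \cite{Ue17,UW23} reduce to surfaces with an elliptic fibration, and then identify Bridgeland's relative moduli spaces \cite{Br98} of that fibration. In positive characteristic this uses extensions of \cite{Br98,BM01}, the classification of multiple fibers in \cite{TU22}, Pirozhkov's results on admissible subcategories \cite{Pi23}, Weil--Ch\^atelet groups, and descent of universal sheaves. The case where $m$ is a power of the characteristic is treated separately.

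We need none of these. Besides textbook material on curves and surfaces, we use Orlov's theorems on kernels and projective bundles, and Mukai's Fourier transform on $E$. The argument has two independent halves.

The first half takes place in the Grothendieck group $K_0(S)$. Multiplication by $[\omega_S]-1$ commutes with derived equivalences. It maps the divisible part of $K_0(S)$ onto a copy of $\Pic^0E$. For $S=\PP(\cO_E\oplus\cL)$ with $\cL\in\Pic^0E$, it maps the classes supported on the base locus of $|-K_S|$ onto the subgroup $\Span{\cL}$ of this copy. Thus $D^b(S)$ determines the pair $(E,\Span{\cL})$.

The second half is the converse. We obtain it from a kernel which is the cokernel of a single map of vector bundles.

\begin{proposition}[=Corollary \ref{cor:existence}]\label{prop:intro}
If $\cL$ and $\cL'$ generate the same finite subgroup of $\Pic^0E$, then $\PP(\cO_E\oplus\cL)$ and $\PP(\cO_E\oplus\cL')$ are Fourier--Mukai partners.
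\end{proposition}

Several ingredients come from earlier work. The idea of lifting autoequivalences of $D^b(E)$ to ruled surfaces appears in Rains \cite[Proposition 5.10]{Ra19}, who does this for noncommutative ruled surfaces by conjugating the gluing functor of a semiorthogonal decomposition. Proposition \ref{prop:lift} is an explicit commutative form of that idea, which avoids the gluing of dg categories. The line bundle $\cU$ in Lemma \ref{lem:W} and its translation invariance are taken from \cite[\S 3]{Ue17}. Lemma \ref{lem:Bs} is contained in Toda \cite[\S 4]{To06} for $k=\mathbb{C}$; see also \cite[\S 4]{LO20} for other fields. The elementary lemmas of \S\ref{sec:aut} are in \cite{Ue17,UW23}. We prove all of these statements in the form in which we use them. The Serre operator on the numerical Grothendieck group of a surface is studied in \cite{Ku17}, and maps of Jacobians induced by integral functors are studied in \cite{Be07}. Ito and Olander \cite[\S 2]{IO26} have given another proof of one part of Theorem \ref{thm:main}, namely that $\cL$ must be torsion.

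The article is organized as follows. In \S\ref{sec:invariants} we show that every partner of $S$ is a $\PP^1$-bundle over $E$. In \S\ref{sec:aut} we collect what is needed to count isomorphism classes. In \S\ref{sec:Mukai} we prove Proposition \ref{prop:intro}. In \S\ref{sec:FM} we recover $\Span{\cL}$ from $D^b(S)$ and deduce Theorem \ref{thm:main}.

\paragraph{Notation and conventions}
Varieties are smooth and projective over $k$, points are closed, and equivalences are $k$-linear and exact. The integral functor with kernel $\mathcal K\in D^b(X\times Y)$ is
\[
\Phi^{\mathcal K}:=\RR p_{2*}(p_1^*(-)\otimes^{\mathbb L}\mathcal K)\colon D^b(X)\to D^b(Y).
\]
Here and below, $p_i$ and $p_{ij}$ are projections from a product. An exact functor and the map it induces on $K_0$ are denoted by the same symbol, except that $\RR f_*$ induces $f_*$. The largest divisible subgroup of an abelian group $G$ is $G_{\dv}$.

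For $f\colon\PP(\cE)\to B$ we use the convention $f_*\cO(1)=\cE$ of \cite{Ha77}. An elliptic curve $E$ has origin $O$ and dual $\hat E=\Pic^0E$. We write $T_a$ for the translation by $a$, and $\Aut_0(E)$ for the stabilizer of $O$ in $\Aut(E)$.

\section{Derived invariants of ruled surfaces}\label{sec:invariants}

\subsection{Base loci of multiples of the canonical divisor}

Let $\Phi\colon D^b(X)\to D^b(Y)$ be an equivalence. By Orlov's theorem \cite{Or97}, $\Phi$ is an integral functor. Since $\Phi$ commutes with Serre functors, we have $\dim X=\dim Y$ and isomorphisms of functors
\begin{equation}\label{eqn:Serre}
\Phi(-\otimes\omega_X^n)\cong\Phi(-)\otimes\omega_Y^n\qquad(n\in\Z);
\end{equation}
see \cite[Lemma 1.30, Proposition 4.1]{Hu06}. Recall also that a point $x$ lies in the support of $G\in D^b(X)$ if and only if $\Hom(G,\cO_x[l])\ne0$ for some $l$.

\begin{lemma}\label{lem:Bs}
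For every $n\in\Z$ the following hold.
\begin{enumerate}
\item $h^0(\omega_X^n)=h^0(\omega_Y^n)$.
\item An object $G\in D^b(X)$ is supported in the base locus $\Bs|nK_X|$ if and only if $\Phi(G)$ is supported in $\Bs|nK_Y|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by $s\in H^0(\omega_X^n)$ is a natural transformation $\id\to(-\otimes\omega_X^n)$. Through $\Phi$ and \eqref{eqn:Serre} it becomes a natural transformation $\tau\colon\id\to(-\otimes\omega_Y^n)$ on $D^b(Y)$. The section $s':=\tau_{\cO_Y}\in H^0(\omega_Y^n)$ depends linearly on $s$. We claim that
\begin{equation}\label{eqn:support}
s(x)\ne0\ \text{ and }\ s'(y)=0\quad\Longrightarrow\quad y\notin\Supp\Phi(\cO_x).
\end{equation}
Indeed, naturality for the surjection $\cO_Y\to\cO_y$ gives $\tau_{\cO_y}=0$. Thus $s$ acts as zero on $\Phi^{-1}(\cO_y)$, hence on its shifts, and so $\tau_{\cO_y[l]}=0$ for all $l$. On the other hand, $\tau_{\Phi(\cO_x)}$ is an isomorphism. Any $g\colon\Phi(\cO_x)\to\cO_y[l]$ satisfies
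\[
(g\otimes\id)\circ\tau_{\Phi(\cO_x)}=\tau_{\cO_y[l]}\circ g=0,
\]
so $g=0$. This proves \eqref{eqn:support}.

As $\Phi(\cO_x)\neq0$, it follows that $s\mapsto s'$ is injective, and (i) holds by symmetry. It also follows that $\Supp\Phi(\cO_x)$ is disjoint from $\Bs|nK_Y|$ whenever $x\notin\Bs|nK_X|$. If $\Phi(G)$ is supported in $\Bs|nK_Y|$, we therefore have
\[
\Hom(G,\cO_x[l])\cong\Hom(\Phi(G),\Phi(\cO_x)[l])=0
\]
for all such $x$ and all $l$. This is one implication of (ii), and the other holds by symmetry.
\end{proof}

\subsection{Grothendieck groups}

For a variety $X$, define
\[
\delta\colon K_0(X)\to K_0(X),\quad v\mapsto v\cdot([\omega_X]-1),
\qquad A(X):=\delta\bigl(K_0(X)_{\dv}\bigr).
\]
By \eqref{eqn:Serre}, an equivalence $D^b(X)\to D^b(Y)$ commutes with $\delta$, so it maps $A(X)$ onto $A(Y)$. We compute this group for ruled surfaces.

Let $B$ be a curve. Then $(\rk,\det)\colon K_0(B)\to\Z\oplus\Pic B$ is an isomorphism \cite[Exercise II.6.11]{Ha77}. We regard $\Pic^0B$ as a subgroup of $K_0(B)$ via $\cM\mapsto[\cM]-1$. It is divisible, and the quotient is $\Z^2$. Comparing ranks and determinants, we get
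\begin{equation}\label{eqn:curve}
a\cdot([\cM]-1)=\rk(a)\,([\cM]-1)\qquad(a\in K_0(B),\ \cM\in\Pic B).
\end{equation}

\begin{theorem}[\cite{Or92}; Corollary 8.36 in \cite{Hu06}]\label{thm:bundle}
Let $f\colon S\to B$ be a $\PP^1$-bundle and let $\cO_S(1)$ be a line bundle of degree one on the fibers. For each $n\in\Z$ the functor $f^*(-)\otimes\cO_S(n)\colon D^b(B)\to D^b(S)$ is fully faithful. If $\cD_n$ denotes its essential image, then $\Hom(\cD_{n+1},\cD_n)=0$, and $\cD_n$ and $\cD_{n+1}$ generate $D^b(S)$ as a triangulated category.
\end{theorem}

\begin{lemma}\label{lem:K}
Let $f\colon S\to B$ be a $\PP^1$-bundle over a curve, and let $\sigma\colon B\to S$ be any section.
\begin{enumerate}
\item $K_0(S)/K_0(S)_{\dv}\cong\Z^4$.
\item $\delta(\sigma_*a)=\rk(a)\,\sigma_*([\sigma^*\omega_S]-1)$ for all $a\in K_0(B)$.
\item $A(S)=\sigma_*\Pic^0B$, and $f_*\colon A(S)\to\Pic^0B$ is an isomorphism with inverse $\sigma_*$.
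\end{enumerate}
\end{lemma}

\begin{proof}
Put $C:=\sigma(B)$. The projection formula gives
\begin{equation}\label{eqn:section}
f^*a\cdot[\cO_S(-C)]=f^*a-\sigma_*a .
\end{equation}
Hence $K_0(S)=f^*K_0(B)\oplus\sigma_*K_0(B)\cong K_0(B)^2$ by Theorem \ref{thm:bundle}. So
\[
K_0(S)_{\dv}=f^*\Pic^0B\oplus\sigma_*\Pic^0B,
\]
and (i) follows. Assertion (ii) follows from the projection formula and \eqref{eqn:curve}.

Now let $a\in\Pic^0B$, so that $\rk a=0$. By \eqref{eqn:curve}, the class $\sigma_*a$ is unchanged by tensoring with any line bundle, and $f^*a$ is unchanged by tensoring with a line bundle pulled back from $B$. Since $\omega_S\cong\cO_S(-2C)\otimes f^*\cM$ for some $\cM$, two applications of \eqref{eqn:section} give $\delta(f^*a)=-2\sigma_*a$, while $\delta(\sigma_*a)=0$. As $\Pic^0B$ is divisible and $f_*\sigma_*=\id$, we obtain (iii).
\end{proof}

We use the following classical part of the classification of surfaces, which holds in every characteristic.

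\begin{theorem}[\cite{Mum69}; Chapters 12 and 13 in \cite{Ba01}]\label{thm:Enriques}
A surface $X$ with $h^0(\omega_X^n)=0$ for all $n>0$ is either $\PP^2$, or is obtained from a $\PP^1$-bundle over a curve by a sequence of $r\ge0$ blow-ups of points.
\end{theorem}

\begin{proposition}\label{prop:base}
Let $f\colon S\to E$ be an elliptic ruled surface and $\Phi\colon D^b(S)\to D^b(S')$ an equivalence. Then there is a $\PP^1$-bundle structure $f'\colon S'\to E$ such that
\begin{equation}\label{eqn:normalized}
f'_*\Phi(v)=f_*v\qquad\text{for all }v\in A(S).
\end{equation}
\end{proposition}

\begin{proof}
The variety $S'$ is a surface, and Theorem \ref{thm:Enriques} applies to it by Lemma \ref{lem:Bs} (i). Blowing up a point of a surface adds a direct summand $\Z$ to $K_0$ \cite{Or92}. So $K_0(S')/K_0(S')_{\dv}$ is $\Z^3$ in the first case of the theorem and $\Z^{4+r}$ in the second. It is also $\Z^4$, by Lemma \ref{lem:K} (i) for $S$. Hence $S'$ is a $\PP^1$-bundle $g\colon S'\to B$ over some curve $B$.

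Choose sections $\sigma$ of $f$ and $\sigma'$ of $g$. Since $\Phi(A(S))=A(S')$, Lemma \ref{lem:K} (iii) shows that the integral functors
\[
\Gamma:=\RR g_*\circ\Phi\circ\sigma_*\qquad\text{and}\qquad\RR f_*\circ\Phi^{-1}\circ\sigma'_*
\]
induce mutually inverse group homomorphisms between $\Pic^0E$ and $\Pic^0B$. The first one is
\[
\gamma\colon\cM\mapsto\det\Gamma(\cM)\otimes(\det\Gamma(\cO_E))^{-1}.
\]
Let $\mathcal K$ be a kernel of $\Gamma$, and $\cP$ a Poincar\'e bundle on $E\times\Pic^0E$. Using the projections from $E\times B\times\Pic^0E$, form the line bundle $\det\RR p_{23*}(p_{12}^*\mathcal K\otimes p_{13}^*\cP)$. By base change, its restriction to $B\times\{\cM\}$ is $\det\Gamma(\cM)$. Thus $\gamma$ is a morphism of varieties, and so is $\gamma^{-1}$ by the same argument.

Therefore $\gamma$ is an isomorphism of abelian varieties. It follows that $B$ has genus one, and by duality $\gamma=\psi^*$ for an isomorphism $\psi\colon B\to E$. Then $f':=\psi\circ g$ satisfies $f'_*\Phi(\sigma_*a)=\psi_*\psi^*a=a$ for $a\in\Pic^0E$, which is \eqref{eqn:normalized}.
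\end{proof}

\section{Automorphisms of elliptic curves}\label{sec:aut}

Let $E$ be an elliptic curve. Recall that $\End(E)$ is a domain of characteristic zero, that each of its elements satisfies a monic quadratic equation over $\Z$, and that $\deg$ is a positive definite quadratic form on it \cite[\S\S III.4, III.6, III.9]{Si09}.

\begin{lemma}\label{lem:H}
If $\cL\in\Pic^0E$ has finite order $m\ge5$, then $|H^{\cL}_{\hat E}|=2$, $4$ or $6$.
\end{lemma}

\begin{proof}
Let $G\subset\Aut_0(E)$ be the stabilizer of the subgroup $\Span{\cL}$. Its action on $\Span{\cL}$ defines a surjective homomorphism $G\to H^{\cL}_{\hat E}$. If $\phi\ne1$ were in the kernel, the isogeny $1-\phi^*$ of $\hat E$ would kill at least $5$ points. This is impossible, because $\deg(1-\phi^*)+\deg(1+\phi^*)=4$.

So $G\cong H^{\cL}_{\hat E}$ is finite and commutative. It is a group of units in a commutative subdomain of $\End(E)$, and hence it is cyclic. A generator is a root of unity of degree at most $2$ over $\mathbb Q$, and its order is even since $-1\in G$.
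\end{proof}

\begin{lemma}\label{lem:iso}
For $\cL,\cM\in\Pic^0E$, the surfaces $\PP(\cO_E\oplus\cM)$ and $\PP(\cO_E\oplus\cL)$ are isomorphic if and only if $\cM\cong\phi^*\cL$ for some $\phi\in\Aut_0(E)$.
\end{lemma}

\begin{proof}
The condition is sufficient, by base change along $\phi$. Conversely, every morphism $\PP^1\to E$ is constant, so an isomorphism of the surfaces covers an automorphism $\phi$ of the curve $E$. Then $\cO_E\oplus\cM\cong(\cO_E\oplus\phi^*\cL)\otimes\cN$ for a line bundle $\cN$ \cite[Exercise II.7.9]{Ha77}, and $\cM\cong\phi^*\cL^{\pm1}$ by the Krull--Schmidt theorem. To conclude, note that translations act trivially on $\Pic^0E$ and that $-\id_E$ acts by inversion.
\end{proof}

\section{Mukai's theorem and its application}\label{sec:Mukai}

For $a\in E$ put $P_a:=\cO_E(a-O)$, so that $a\mapsto P_a$ is an isomorphism $E\cong\hat E$. Let $\Delta\subset E\times E$ be the diagonal. The Poincar\'e bundle
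\[
\cP:=\cO_{E\times E}(\Delta-E\times O-O\times E)
\]
restricts to $P_a$ on both $E\times a$ and $a\times E$. The seesaw principle therefore gives
\begin{equation}\label{eqn:seesaw}
(T_a\times T_b)^*\cP\cong\cP\otimes(P_b\boxtimes P_a).
\end{equation}

\begin{theorem}[Theorem 2.2 in \cite{Muk81}]\label{thm:Mukai}
The functor $\Phi^{\cP}$ is an autoequivalence of $D^b(E)$.
\end{theorem}

\begin{lemma}\label{lem:W}
Suppose that $\cL$ and $\cL'$ generate the same finite subgroup of $\Pic^0E$. Then there is a vector bundle $\cW$ on $E\times E$ such that $\Phi^{\cW}$ is an equivalence and $\cW\otimes p_1^*\cL\cong\cW\otimes p_2^*\cL'$.
\end{lemma}

\begin{proof}
Let $m$ be the order of $\cL$. Choose integers $i,j\ge2$ with $\cL'\cong\cL^{-i}$ and $ij\equiv1\pmod m$, and points $a,b\in E$ with $P_a\cong\cL$ and $P_b\cong\cL^i$. Set
\[
\cU:=\cP\otimes\bigl(\cO_E(iO)\boxtimes\cO_E(jO)\bigr).
\]
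This line bundle is ample, because $\Delta$ is nef and $i,j\ge2$. From \eqref{eqn:seesaw} and $T_a^*\cO_E(O)\cong\cO_E(O)\otimes P_a^{-1}$ we get
\begin{equation}\label{eqn:U}
(T_a\times T_b)^*\cU\cong\cU\otimes\bigl((P_b\otimes P_a^{-i})\boxtimes(P_a\otimes P_b^{-j})\bigr)\cong\cU .
\end{equation}
Using the projections from $E^4$, define
\[
\cN:=p_{12}^*\cP\otimes p_{23}^*\cU\otimes p_{34}^*\cP,\qquad\cW:=\RR p_{14*}\cN .
\]
Then $\Phi^{\cW}\cong\Phi^{\cP}\circ\Phi^{\cU}\circ\Phi^{\cP}$. This is an equivalence by Theorem \ref{thm:Mukai}, since $\Phi^{\cU}$ is $\Phi^{\cP}$ composed on each side with a line bundle twist.

The restriction of $\cN$ to the fiber of $p_{14}$ over $(x,y)$ is $\cU\otimes(P_x\boxtimes P_y)$. An ample line bundle on an abelian variety has no higher cohomology \cite[\S 16]{Mum70}, so $\cW$ is a vector bundle.

Finally, the automorphism $\id\times T_a\times T_b\times\id$ of $E^4$ preserves $p_{14}$. By \eqref{eqn:seesaw} and \eqref{eqn:U}, it pulls $\cN$ back to $\cN\otimes p_1^*P_a\otimes p_4^*P_b$. Hence $\cW\cong\cW\otimes(\cL\boxtimes\cL^i)$, which is the required isomorphism.
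\end{proof}

Next we lift $\Phi^{\cW}$ to the ruled surfaces. The kernel is modeled on Beilinson's resolution of the diagonal of $\PP^1\times\PP^1$, given by the equation $x_1y_0-x_0y_1$.

\begin{proposition}\label{prop:lift}
Let $\cL,\cL'$ be line bundles on $E$, and consider
\[
f\colon S=\PP(\cO_E\oplus\cL)\to E,\qquad f'\colon S'=\PP(\cO_E\oplus\cL')\to E.
\]
Let $\cW$ be a vector bundle on $E\times E$ such that $\Phi^{\cW}$ is an equivalence, and let $\theta\colon\cW\otimes p_1^*\cL\to\cW\otimes p_2^*\cL'$ be an isomorphism. Then $D^b(S)\cong D^b(S')$.
\end{proposition}

\begin{proof}
We work on $S\times S'$. We write $\cW,\cL,\cL',\theta$ for the pull-backs of $\cW$, $p_1^*\cL$, $p_2^*\cL'$, $\theta$, and $(r,s)$ for the twist by $\cO_S(r)\boxtimes\cO_{S'}(s)$. The two tautological surjections have components
\[
(x_0,x_1)\colon\cO\oplus\cL\to\cO(1,0),\qquad(y_0,y_1)\colon\cO\oplus\cL'\to\cO(0,1).
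\]
Define
\[
u:=x_1y_0-x_0y_1\theta\colon\ \cW\otimes\cL(-1,-1)\to\cW,\qquad\cQ:=\Coker u .
\]
We shall show that $\Phi:=\Phi^{\cQ}$ is an equivalence.

\medskip\noindent\emph{Step 1: $\Phi\circ f^*\cong f'^*\circ\Phi^{\cW}$.}
For $l=0,1$, let $U_l$ be the open set where $x_ly_l\ne0$. The complement of $U_0\cup U_1$ is the non-empty set
\[
\{x_0=y_1=0\}\cup\{x_1=y_0=0\}.
\]
At each of its points, one term of $u$ vanishes and the other is invertible. Hence $\Supp\cQ\subset U_0\cup U_1$. Moreover $u$ is generically an isomorphism, so we have an exact sequence
\[
0\to\cW\otimes\cL(-1,-1)\to\cW\to\cQ\to0 .
\]
The functor $\RR(f\times\id_{S'})_*$ kills the first term. Therefore $\RR(f\times\id_{S'})_*\cQ$ is the pull-back of $\cW$ to $E\times S'$. These two objects are kernels of $\Phi\circ f^*$ and $f'^*\circ\Phi^{\cW}$ respectively.

\medskip\noindent\emph{Step 2: $\cQ(1,0)\cong\cQ(0,1)$.}
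Consider the isomorphisms $\cW(1,0)\to\cW(0,1)$ given by
\[
\alpha_0:=y_0x_0^{-1}\ \text{ on }U_0,\qquad\alpha_1:=y_1\theta x_1^{-1}\ \text{ on }U_1 .
\]
After trivializing the line bundles locally, the $x_l$ and $y_l$ are functions and $\theta$ is an automorphism of $\cW$. Then $\alpha_l$ commutes with $u$, so it induces an isomorphism $\cQ(1,0)\to\cQ(0,1)$ over $U_l$. On $U_0\cap U_1$ the difference $\alpha_0-\alpha_1=u/(x_0x_1)$ induces zero on the cokernel of $u$. So the two isomorphisms glue over $U_0\cup U_1$, which contains $\Supp\cQ$.

\medskip\noindent\emph{Step 3: Conclusion.}
By Steps 1 and 2, for every $n\in\Z$ we have
\[
\Phi(f^*(-)\otimes\cO_S(n))\cong f'^*\Phi^{\cW}(-)\otimes\cO_{S'}(n).
\]
Thus $\Phi$ restricts to equivalences $\cD_n\to\cD'_n$ between the subcategories of $D^b(S)$ and $D^b(S')$ in Theorem \ref{thm:bundle}. Fix $G\in\cD_n$ and consider the map
\[
\Phi\colon\Hom(F,G)\to\Hom(\Phi(F),\Phi(G)).
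\]
It is bijective for $F\in\cD_n$. It is also bijective for $F\in\cD_{n+1}$, as both sides vanish. These two subcategories generate $D^b(S)$, so it is bijective for all $F$ by the five lemma. Since $n$ was arbitrary, the five lemma in the variable $G$ shows that $\Phi$ is fully faithful. Its essential image is then a triangulated subcategory containing $\cD'_0$ and $\cD'_1$, and so it is all of $D^b(S')$.
\end{proof}

Lemma \ref{lem:W} and Proposition \ref{prop:lift} together give the following.

\begin{corollary}\label{cor:existence}
If $\cL$ and $\cL'$ generate the same finite subgroup of $\Pic^0E$, then $\PP(\cO_E\oplus\cL)$ and $\PP(\cO_E\oplus\cL')$ are Fourier--Mukai partners.
\end{corollary}

\section{Fourier--Mukai partners of elliptic ruled surfaces}\label{sec:FM}

Throughout this section, $f\colon S\to E$ is an elliptic ruled surface and $\Phi\colon D^b(S)\to D^b(S')$ is an equivalence. We give $S'$ the $\PP^1$-bundle structure $f'\colon S'\to E$ of Proposition \ref{prop:base}.

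\subsection{The invariant $e$}

Let $C_0$ be a section of $f$ of minimal self-intersection, let $F$ be a fiber, and put $e=e(S):=-C_0^2$. Divisors on $S$ modulo numerical equivalence have the basis $C_0,F$, and $-K_S\equiv2C_0+eF$. We recall the list of elliptic ruled surfaces, which does not depend on the characteristic.

\begin{theorem}[\cite{At57}; V.2.12, V.2.15, V.2.20 and V.2.21 in \cite{Ha77}]\label{thm:list}
One of the following holds.
\begin{enumerate}
\item $e>0$, and $S=\PP(\cO_E\oplus\cL)$ with $\deg\cL=-e$.
\item $e=0$, and $S=\PP(\cE)$ for an extension
\begin{equation}\label{eqn:extension}
0\to\cO_E\to\cE\to\cL\to0,\qquad\cL\in\Pic^0E.
\end{equation}
The extension splits if $\cL\not\cong\cO_E$. If $\cL\cong\cO_E$, all the non-split extensions give the same surface.
\item $e=-1$. There is exactly one such surface over $E$.
\end{enumerate}
In the cases (ii) and (iii), $aC_0+bF$ is ample for $a>0$ and $b>ae/2$; in particular $-K_S$ is nef.
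\end{theorem}

\begin{lemma}\label{lem:e}
We have $e(S')=e(S)$. If $e(S)\ne0$, then $S'\cong S$.
\end{lemma}

\begin{proof}
Let $n>0$. If $e>0$, then $f_*\omega_S^{-n}\cong\bigoplus_{l=-n}^n\cL^l$, and hence
\[
h^0(\omega_S^{-n})=1+e\,n(n+1)/2 .
\]
If $e\le0$, then $-nK_S-F$ has no sections, because its intersection number with the nef divisor $-K_S$ is $-2$. Restriction to $F$ then gives $h^0(\omega_S^{-n})\le2n+1$. Letting $n$ grow, we see from Lemma \ref{lem:Bs} (i) that $\max(e,0)$ is the same for $S$ and $S'$.

Next, since $\chi(\cO_S)=0$, the Riemann--Roch theorem gives
\[
\chi(G,G):=\sum_l(-1)^l\dim\Hom(G,G[l])=(r-1)c_1(G)^2-2r\,c_2(G)
\]
for $G\in D^b(S)$ of rank $r$. If $e$ is even, every divisor has even square, so $\chi(G,G)$ is always even. If $e$ is odd, so is $\chi(\cO_{C_0},\cO_{C_0})=e$. Thus the parity of $e$ is the same for $S$ and $S'$. As $e\ge-1$ for both surfaces, we conclude that $e(S')=e(S)$.

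Two line bundles of the same non-zero degree on $E$ differ by a translation. So for each $e\ne0$, Theorem \ref{thm:list} leaves only one surface up to isomorphism.
\end{proof}

\subsection{Case $e=0$}

Suppose that $e=0$. By Lemma \ref{lem:e} we can write $S=\PP(\cE)$ and $S'=\PP(\cE')$ as in \eqref{eqn:extension}, with quotients $\cL$ and $\cL'$ in $\Pic^0E$. Define a subgroup of $K_0(S)$ by
\[
\Lambda(S):=\bigl\{\delta[G]\bigm|G\in D^b(S),\ \Supp G\subset\Bs|-K_S|\bigr\},
\]
and define $\Lambda(S')$ in the same way. By Lemma \ref{lem:Bs} (ii), we have $\Phi(\Lambda(S))=\Lambda(S')$.

\begin{lemma}\label{lem:Lambda}
We have $\Lambda(S)\subset A(S)$ and $f_*\Lambda(S)=\Span{\cL}\subset\Pic^0E$.
\end{lemma}

\begin{proof}
We have $\omega_S\cong\cO_S(-2)\otimes f^*\cL$. The quotient $\cE\to\cL$ defines a section $\sigma_0$, whose image we take as $C_0$. It satisfies $\cO_S(C_0)\cong\cO_S(1)$ and $\sigma_0^*\omega_S\cong\cL^{-1}$.

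Suppose first that $\cL\cong\cO_E$. Then $-K_S\sim2C_0$, so $\Bs|-K_S|\subset C_0$. The class of an object supported on $C_0$ lies in $\sigma_{0*}K_0(E)$, as we see by filtering its cohomology sheaves by powers of the ideal of $C_0$. Hence $\Lambda(S)=0$ by Lemma \ref{lem:K} (ii).

Otherwise $\cE=\cO_E\oplus\cL$. The quotient $\cE\to\cO_E$ defines a second section $\sigma_1$, whose image $C_1$ is disjoint from $C_0$. We have $\sigma_1^*\omega_S\cong\cL$ and $-K_S\sim C_0+C_1$. Since
\[
h^0(\omega_S^{-1})=h^0(\cL^{-1}\oplus\cO_E\oplus\cL)=1,
\]
the base locus is exactly $C_0\sqcup C_1$. As before, the classes of objects supported on it form the group $\sigma_{0*}K_0(E)+\sigma_{1*}K_0(E)$. By Lemma \ref{lem:K} (ii), $\Lambda(S)$ is generated by $\sigma_{0*}([\cL^{-1}]-1)$ and $\sigma_{1*}([\cL]-1)$. Now apply Lemma \ref{lem:K} (iii) to $\sigma_0$ and $\sigma_1$.
\end{proof}

\begin{proposition}\label{prop:e0}
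We have $\Span{\cL'}=\Span{\cL}$. If $\cL\cong\cO_E$, then $S'\cong S$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:Lambda} and \eqref{eqn:normalized} give
\[
\Span{\cL'}=f'_*\Lambda(S')=f'_*\Phi(\Lambda(S))=f_*\Lambda(S)=\Span{\cL}.
\]
Suppose that this group is trivial. If \eqref{eqn:extension} splits, then $S=E\times\PP^1$ and $h^0(\omega_S^{-1})=3$. If it does not split, then $h^0(\cO_S(C_0))=h^0(\cE)=1$, and restriction to $C_0$ gives
\[
h^0(\omega_S^{-1})=h^0(\cO_S(2C_0))\le h^0(\cO_S(C_0))+h^0(\cO_{C_0})=2 .
\]
The same applies to $S'$. By Lemma \ref{lem:Bs} (i), the two extensions are both split or both non-split, and so $S'\cong S$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Assume that $|\FM(S)|\ne1$. By Lemma \ref{lem:e} we have $e=0$. By Proposition \ref{prop:e0}, the line bundle $\cL$ in \eqref{eqn:extension} is non-trivial, so $S=\PP(\cO_E\oplus\cL)$. The same proposition shows that every partner of $S$ has the form $\PP(\cO_E\oplus\cL')$ for a generator $\cL'$ of $\Span{\cL}$.

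The generators $\cL^{\pm1}$ give $S$ itself, so $\Span{\cL}$ must have another generator. Hence $\cL$ has finite order $m\ge5$. By Corollary \ref{cor:existence}, every generator does give a partner. Therefore
\[
\FM(S)=\{\PP(\cO_E\oplus\cL^i)\mid i\in(\Z/m\Z)^*\}/\cong .
\]
By Lemma \ref{lem:iso}, the exponents $i$ and $j$ give isomorphic surfaces if and only if $i^{-1}j\in H^{\cL}_{\hat E}$. So $|\FM(S)|=\varphi(m)/|H^{\cL}_{\hat E}|$. Finally, $|H^{\cL}_{\hat E}|$ is $2$, $4$ or $6$ by Lemma \ref{lem:H}. \qed

\end{document}
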